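\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Log}{\mathcal{L}og}
\newcommand{\RG}{R\Gamma}
\renewcommand{\phi}{\varphi}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{A note on exponential motives.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We establish the Hodge-Nori conjecture for the exponential motives $H^n(X,Y,f)$ such that $f$ has fibers of dimension at most one, and for those attached to tame Morse functions in any dimension. Over an algebraically closed subfield of $\C$, every Hodge tensor on these motives is thus motivic. In the Morse case, the motivic Galois group is generated by the differential Galois group and the homotheties.

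The case $f=0$ is Andr\'e's theorem on $1$-motives, to which we reduce by means of vanishing cycles.
\end{abstract}

\maketitle

\begin{sloppypar}

\section{Introduction}

\subsection{} The number $e$, the values of the gamma function at rational points, the values of Bessel functions at algebraic points and Euler's constant are all given by integrals $\int e^{-f}\omega$, with $f$ and $\omega$ algebraic. Such integrals are the periods of {\it exponential motives} \cite{KS}\cite{FJ}. An exponential motive $H^n(X,Y,f)$ is attached to a variety $X$, a closed subvariety $Y$ and a regular function $f$ on $X$. Nori's motives are the case $f=0$, and we call them {\it classical}.

Let $k$ be an algebraically closed subfield of $\C$, and $MM(k)$ the tannakian category of Nori motives over $k$ with rational coefficients. Following Ivorra and Morel \cite{IM}, we define the category $EM(k)$ of exponential motives as that of perverse Nori motives on the affine line without global cohomology\footnote{Fres\'an and Jossen \cite{FJ} apply Nori's construction directly to the triples $(X,Y,f)$, and their category maps to $EM(k)$. All our statements concern $EM(k)$.}. It is tannakian under additive convolution. Replacing motives by mixed Hodge modules, one obtains the category $EMHS$ of exponential mixed Hodge structures of Kontsevich and Soibelman. One may also keep only the perverse sheaves. An exponential motive $P$ therefore has three tannakian groups
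$$G_{top}(P)\subset MT(P)\subset G_{mot}(P).$$
Over $\C$, the first one is the differential Galois group of the equation satisfied by the functions $\lambda\mapsto\int e^{-\lambda f}\omega$ \cite[ch. 12]{K}. The second is the {\it Mumford-Tate group}. The third is the {\it motivic Galois group}, whose dimension should be the transcendence degree of the periods when $k=\bar\Q$.

\subsection{} The {\it Hodge-Nori conjecture} asserts that the last two groups are equal. For classical motives, Andr\'e proved it on the tannakian category $MM(k)_1^\otimes$ generated by $1$-motives \cite{A2}. Let $EM(k)_1^\otimes$ be the tannakian subcategory of $EM(k)$ generated by the $H^n(X,Y,f)$ of the following two kinds:

$i)$ all fibers of $f$ have dimension $\leq 1$ (there is no condition on the singularities of $X$, $Y$ or $f$, nor at infinity);

$ii)$ $X$ is smooth of any dimension, $Y$ is empty, and $f$ is a {\it tame Morse function}: its critical points are nondegenerate and it has no vanishing cycles at infinity (see \ref{tame}).

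\noindent The first kind covers all curves, and all irreducible surfaces with a nonconstant function.

\begin{thm}\label{th} The functor $EM(k)_1^\otimes\to EMHS$ is fully faithful, and its essential image is stable under subobjects. Equivalently, $G_{mot}(P)=MT(P)$ for every object $P$ of $EM(k)_1^\otimes$.
\end{thm}

This comes from a local criterion. At each $s\in k$, an exponential motive $P$ has a classical {\it motive of vanishing cycles} $V_s(P)$, whose Betti realization carries a quasi-unipotent monodromy operator.

\begin{thm}\label{crit} Assume that for every $s$, the motive $V_s(P)$ belongs to $MM(k)_1^\otimes$ and the Jordan blocks of its monodromy have size $\leq 2$. Then $G_{mot}(P)=MT(P)$.
\end{thm}

\subsection{} For Morse functions the group can be computed.

\begin{cor}\label{morse} Let $f$ be a tame Morse function on a smooth connected variety $X$ of dimension $n\geq 1$, and $P=H^n(X,f)$. Then
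$$G_{mot}(P)=MT(P)=\Gm\cdot G_{top}(P),$$
where $\Gm$ acts by homotheties.
\end{cor}

\begin{cor}\label{open} Let $X$ be any smooth connected closed subvariety of $\A^N$ of dimension $n\geq 1$, and $f$ any regular function on $X$. The conclusion of Corollary \ref{morse} holds for $H^n(X,f+\ell)$, for all $k$-linear forms $\ell$ in a dense Zariski open set.
\end{cor}

The exceptional set is closed here, and not merely a countable union of closed sets, so that the statement is just as useful for $k=\bar\Q$. Note also that the general stalk of $H^n(X,f+\ell)$ has $H^n(X)$ as a quotient. Thus the cohomology of all smooth affine varieties enters into the objects of $EM(k)_1^\otimes$.

\subsection{} Andr\'e first treated abelian varieties \cite{A1}. He then reached $1$-motives by a deformation argument due to Brylinski \cite{Br} and a motivic theorem of the fixed part. Tubach extended the result to local systems of $1$-motives; see the introduction of \cite{Te2} for this and for the state of the conjecture. We follow the same plan, with a degeneration in place of the deformation:

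$i)$ fullness on a tannakian category of exponential motives can be tested on its classical objects (\S 2; compare the theorem of the fixed part in \cite{FJ});

$ii)$ Verdier specialization at the critical values is compatible with convolution and preserves these objects, so that it suffices to consider motives singular only at the origin (\S 3);

$iii)$ under our assumptions, these are generated by $1$-motives, gamma motives and the motive of Euler's constant, and the last one contributes no new classical object (\S 4).

\noindent The compatibility in $ii)$ is a form of the Sebastiani-Thom theorem, which is known in many settings \cite{Ma}\cite{KS}\cite{FJ}\cite{TS}; we prove the version that we need. The gamma motives go back to Anderson \cite{An}; they are studied in \cite{FJ}, together with the motive of Euler's constant. We check the assumptions of Theorem \ref{crit} in \S\S 5--6, and discuss larger Jordan blocks in \S 7.

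We do not prove the Hodge-Nori conjecture in general. The classical motives which belong to $EM(k)_1^\otimes$ all lie in $MM(k)_1^\otimes$, and showing this is the main part of the proof.

\section{}

\subsection{} Varieties are quasi-projective over $k$. We write $\mathcal M(X)$ for the abelian category of perverse Nori motives on $X$ and $D(X)$ for its bounded derived category; thus $\mathcal M({\rm Spec}\,k)=MM(k)$. We use the following results of \cite{IM}\cite{Te1}\cite{Tu}.

$a)$ The categories $D(X)$ carry the six operations. They come from stable $\infty$-categories, so that one can form functorial cones and ind-objects.

$b)$ If $DM_c(X)$ denotes the category of constructible Voevodsky motives with rational coefficients, there are functors
$$DM_c(X)\to D(X)\stackrel{R_H}{\longrightarrow} D^bMHM(X_\C)\to D^b_c(X(\C),\Q)$$
which commute with the six operations. The last two are $t$-exact and conservative. We denote their composite by $R_B$.

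$c)$ Objects of $\mathcal M(X)$ have a weight filtration, which is compatible with $R_H$. Pure objects are semisimple.

\smallskip By $b)$, a morphism built from the six operations is invertible as soon as it is so for constructible sheaves. We use this without comment. A {\it motivic local system} is an object of $D(X)$ whose image by $R_B$ is a local system. Direct image to ${\rm Spec}\,k$ is written $\RG$.

From \cite[Th. 1.2.1]{A2} we take the following statement: {\it $R_H$ is fully faithful on $MM(k)_1^\otimes$, with image stable under subobjects.} To recognize objects of this category, let $\mathcal D_1$ be the thick subcategory of $DM_c(k)$ generated by the $\RG(C,\Q)$ with $\dim C\leq 1$. It contains $\Q$ and $\Q(-1)$.

\begin{lemma}\label{d1} The cohomology motives of an object of $\mathcal D_1$ belong to $MM(k)_1^\otimes$ and have weights in $[0,2]$.
\end{lemma}

\begin{proof} The dual object lies in the thick subcategory of effective motives generated by the homological motives of smooth curves. Its homology can be computed in effective Nori motives \cite{CG}\cite{IM}. There, $1$-motives are stable under subquotients and extensions \cite{ABV}.
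\end{proof}

\subsection{}\label{em} Let $\pi:\A^1\to{\rm Spec}\,k$ be the structure map, $j:\Gm\to\A^1$ the inclusion, and $\sigma:\A^2\to\A^1$ the sum. For $K,K'\in D(\A^1)$, put
$$K*K'=\sigma_*(K\boxtimes K'),\quad K*_!K'=\sigma_!(K\boxtimes K'),\quad \Pi K={\rm cone}(\pi^*\pi_*K\to K).$$
By definition, $EM(k)$ consists of the $P\in\mathcal M(\A^1)$ such that $\pi_*P=0$. The following facts are classical for perverse sheaves \cite[ch. 12]{K}\cite[\S 4]{KS}\cite{FJ}. They involve only the six operations, so they also hold for motives and for Hodge modules (see \cite{GPL}\cite{Vi} for general frameworks).

The functor $\Pi$ is $t$-exact, and identifies $EM(k)$ with the quotient of $\mathcal M(\A^1)$ by the constant objects. In particular it preserves semisimplicity. It makes $K*_!K'\to K*K'$ invertible, and $\Pi(K*K')=\Pi K*\Pi K'$. The category $(EM(k),*)$ is tannakian, with unit $\un=j_!\Q[1]$. The dual of $P$ is $P^\vee=\Pi[-1]^*\mathbb DP$, where $\mathbb D$ is Verdier duality. The nearby fiber at $+\infty$ is a fiber functor, whose dimension ${\rm rk}\,P$ is the generic rank of $P$. Finally, $R_H:EM(k)\to EMHS$ is an exact faithful tensor functor.

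For $M\in MM(k)$, we write $M\otimes P$ for $\pi^*M\otimes P$, and we identify $M$ with $M\otimes\un$. If $e$ is the inclusion of $X\setminus Y$ in $X$, one sets
$$H^n(X,Y,f)=\Pi\,{}^pH^n(f_*e_!\Q).$$

\subsection{}\label{hom} For $P,Q\in EM(k)$, the complex $\pi_*\mathcal Hom(P,Q)$ has no cohomology in negative degrees. Its $H^0$ is a classical motive $h(P,Q)$ with Betti realization ${\rm Hom}(R_BP,R_BQ)$. By adjunction,
\begin{equation}\label{adj}{\rm Hom}(M\otimes P,Q)={\rm Hom}_{MM(k)}(M,h(P,Q)).\end{equation}
The same construction applies in $EMHS$, and commutes with $R_H$. The morphism $h(P,Q)\to P^\vee*Q$ given by \eqref{adj} is injective, since its Betti realization is the inclusion of the largest trivial subobject.

\begin{prop}\label{fixed} Let $\mathcal A$ be a tannakian subcategory of $EM(k)$. If $R_H$ is full on the classical objects of $\mathcal A$, then it is fully faithful on $\mathcal A$, with image stable under subobjects.
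\end{prop}

\begin{proof} For $P,Q\in\mathcal A$, the motive $h(P,Q)$ is a classical object of $\mathcal A$. Fullness follows from \eqref{adj} with $M=\Q$.

Let $H$ be a nonzero subobject of $R_HP$, and $H_0$ a simple subobject of $H$. The motive $S=\Pi(Gr^WP)$ is a sum of subquotients of $P=\Pi P$, so it belongs to $\mathcal A$. Its realization $R_HS$ has the same constituents as $R_HP$, and it is semisimple because polarizable pure Hodge modules are. Hence $H_0$ is the image of a morphism $R_HS\to R_HP$. By fullness, $H_0=R_HP_0$ for a subobject $P_0$ of $P$. We pass to $P/P_0$ and conclude by induction on the rank of $H$.
\end{proof}

\section{}

\subsection{}\label{psi} We recall the logarithmic construction of nearby cycles \cite{Be}\cite[3.6]{Ay} (see \cite{Ph} for a study in the setting of Nori motives). Let $\mathcal K$ be the Kummer extension of $\Q(-1)$ by $\Q$ on $\Gm$, and $[m]$ the $m$-th power map. Put
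$$\Log=\varinjlim{}_r\,{\rm Sym}^r\mathcal K,\qquad \mathcal L=\Log\otimes\varinjlim{}_m\,[m]_*\Q .$$
These are algebras in the category of ind-motivic local systems. One has $[m]^*\Log\cong\Log$, and an exact sequence
\begin{equation}\label{log}0\to\Q\to\Log\to\Log(-1)\to0.\end{equation}

Let $g:X\to\A^1$ be a function. Write $i$ for the inclusion of $X_0=g^{-1}(0)$ and $v$ for that of its complement. For $K\in D(X)$, set
$$\psi_gK=i^*v_*(v^*K\otimes g^*\mathcal L),\qquad \phi_gK={\rm cone}(i^*K\to\psi_gK).$$
Define $\psi^u_g$ and $\phi^u_g$ in the same way, with $\Log$ in place of $\mathcal L$. As the monodromy of $R_BK$ is quasi-unipotent, the Betti realizations are the usual nearby and vanishing cycles and their unipotent parts. These ind-objects belong to $D(X_0)$: their terms are uniformly bounded, and their cohomology is essentially constant since it is so after applying $R_B$. The functors $\psi_g[-1]$ and $\phi_g[-1]$ are $t$-exact, and they commute with tensoring by a classical motive.

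For $\alpha:X'\to X$ there are natural morphisms $\alpha^*\psi\to\psi\alpha^*$ and
\begin{equation}\label{ex}\alpha_!\psi\to\psi\alpha_!\to\psi\alpha_*\to\alpha_*\psi .\end{equation}
The former is invertible if $\alpha$ is smooth. The latter are invertible if $\alpha$ is proper, and in general their composite is the morphism which forgets supports. The product of $\mathcal L$ gives a K\"unneth isomorphism $\psi K\boxtimes\psi K'\cong\psi(K\boxtimes_{\A^1}K')$ (cf. \cite[4.7]{I}).

Let $z$ be the coordinate on $\A^1$. For $P\in\mathcal M(\A^1)$ and $s\in k$, we put $V_s(P)=H^{-1}(\phi_{z-s}P)$, so that $V_s(\Pi P)=V_s(P)$. If $P\in EM(k)$, the vanishing of its Euler characteristic reads
\begin{equation}\label{rank}{\rm rk}\,P=\sum\nolimits_s{\rm rk}\,V_s(P).\end{equation}

\subsection{}\label{mon} An exponential motive is {\it monodromic} if it is lisse on $\Gm$. Its stalk at $0$ then equals its global cohomology, which is zero. So the monodromic motives are the $j_!L[1]$, where $L$ is a motivic local system on $\Gm$. We call the stalk $L_1$ the {\it fiber} of $j_!L[1]$; this is an exact functor.

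For $K\in D(\A^1)$ and $s\in k$, let $K^s$ be the inverse image of $K$ by $(x,t)\mapsto s+tx$. Set
$$Sp_sK=\psi_tK^s,\qquad \Phi_sK=\phi_tK^s .$$
Both are objects of $D(\A^1)$, the coordinate being $x$. The first is Verdier's specialization \cite{V}.

\begin{lemma}\label{Phi} One has $\Phi_s=\Pi\,Sp_s$. For $P\in EM(k)$, the object $\Phi_sP$ is a monodromic exponential motive, which depends exactly on $P$. Its fiber is $V_s(P)$, and its monodromy is that of the vanishing cycles. For a classical motive $M$, one has $\Phi_0M=M$.
\end{lemma}

\begin{proof} By \cite{V}, $Sp_s$ is $t$-exact, $Sp_sK$ is lisse on $\Gm$, and the formation of $\psi_tK^s$ commutes with restriction to the lines $x=0$ and $x=1$. Hence $\Phi_sK$ is lisse on $\Gm$, with stalk $0$ at $x=0$ and stalk $\phi_{z-s}K$ at $x=1$. In particular $\pi_*\Phi_sK=0$. Since $K^s$ is constant on $t=0$, we get $\Phi_sK=\Pi\Phi_sK=\Pi\,Sp_sK$. The assertion on monodromy is topological, and is also in \cite{V}. For the last one, note that $(M\otimes\un)^0$ does not depend on $t\neq0$.
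\end{proof}

\begin{prop}\label{TS} For $P,Q\in EM(k)$, one has
$$\Phi_s(P*Q)\cong\bigoplus\nolimits_{b+c=s}\Phi_bP*\Phi_cQ.$$
\end{prop}

\begin{proof} In the $(z,t)$-plane, blow up the finitely many points $(b,0)$ such that $V_b(P)\neq0$, and delete the strict transform of the line $t=0$. Call $T$ the resulting surface. Its fiber over $t=0$ is a {\it disjoint} union of affine lines, with coordinates $x=(z-b)/t$. On $T\times\A^1$, with last coordinate $w$, let
$$F=z^*P\otimes(s+tw-z)^*Q,$$
and let $\alpha$ be the projection to the $(w,t)$-plane. Over $t\neq0$, one has $\alpha_*F=(P*Q)^s$ by smooth base change.

In the chart indexed by $b$, put $c=s-b$ and $y=w-x$. Then $F=(b+tx)^*P\otimes(c+ty)^*Q$ and $w=x+y$. By the K\"unneth isomorphism, $\psi_tF$ is equal to $Sp_bP\boxtimes Sp_cQ$ on the corresponding component of the special fiber. So \eqref{ex} shows that the natural morphism
$$\bigoplus Sp_bP*_!Sp_cQ\to\bigoplus Sp_bP*Sp_cQ$$
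factors through $Sp_s(P*Q)$. This morphism becomes invertible after applying $\Pi$. Therefore $\bigoplus\Phi_bP*\Phi_cQ$ is a direct summand of $\Phi_s(P*Q)$. When we sum over $s$, both sides have rank ${\rm rk}\,P\cdot{\rm rk}\,Q$ by \eqref{rank}, so the complement is zero.
\end{proof}

In particular, a convolution of monodromic motives is monodromic. By the topological Sebastiani-Thom theorem \cite{Ma}, its monodromy is the tensor product of the monodromies. Its fiber, however, is not the tensor product of the fibers as a motive, and we must now control the difference.

\section{}

\subsection{} In this section, $\mathcal T$ is a tannakian subcategory of $MM(k)$ which contains $MM(k)_1^\otimes$. For $m\geq1$, write $[m]_*\Q=\Q\oplus L_m$ on $\Gm$, and put
$$E_m=H^1(\A^1,x^m)=j_!L_m[1],\qquad E_\gamma=j_!\mathcal K[1].$$
The first is the gamma motive. Its Betti realization is semisimple, and $E_m^\vee\cong E_m(1)$ since $-1$ is an $m$-th power in $k$. The second is an extension of $\Q(-1)$ by $\Q$ whose Betti realization does not split; Euler's constant is one of its periods. Let $\mathcal B$ be the tannakian subcategory of $EM(k)$ generated by $\mathcal T$, the $E_m$ and $E_\gamma$.

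\begin{lemma}\label{class} Every classical object of $\mathcal B$ belongs to $\mathcal T$.
\end{lemma}

\begin{proof} Such an object $N$ lies in the tannakian category generated by some $P=M\oplus E_m\oplus E_\gamma$, where $M\in\mathcal T$ contains $\Q(1)$. Let $U$ be the kernel of $G_{mot}(P)\to G_{mot}(M\oplus E_m)$. It acts faithfully on $E_\gamma$, and trivially on its two graded pieces, so $U\subset\mathbf G_a$. The unipotent radical of $G_{top}(P)$ is nontrivial because $R_BE_\gamma$ is not semisimple. It is contained in $U$ because $R_B(M\oplus E_m)$ is semisimple. So it is equal to $U$. Now $G_{top}(P)$ acts trivially on $N$. Hence so does $U$, and $N$ lies in the tannakian category generated by $M\oplus E_m$.

Thus $N$ is a subquotient of a sum of objects $M'\otimes E_m^{*r}$, with $M'\in\mathcal T$ and $r\geq0$. Taking fibers, we are reduced to showing that the fiber of $E_m^{*r}$ is in $\mathcal T$. We have $E_m^{*r}=H^r(\A^r,x_1^m+\dots+x_r^m)$. By homogeneity, its fiber is the reduced cohomology $\tilde H^{r-1}(F)$ of the affine Fermat variety $F:\sum x_i^m=1$. We may assume $r\geq2$. Let $\bar F$ be the projective closure of $F$ and $F_\infty$ its section at infinity. There is an exact sequence
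$$0\to H^{r-1}_{prim}(\bar F)\to\tilde H^{r-1}(F)\to H^{r-2}_{prim}(F_\infty)(-1)\to0 .$$
The group $\mu_m$, acting diagonally on the $x_i$, acts trivially on the last term. It has no invariants in the first, since $\bar F/\mu_m=\PP^{r-1}$. So the sequence splits. By the inductive structure of Fermat varieties \cite{SK}, the outer terms lie in the tannakian category generated by the motives of Fermat curves, hence in $MM(k)_1^\otimes$.
\end{proof}

\begin{lemma}\label{gen} Let $L$ be a motivic local system on $\Gm$ such that $L_1\in\mathcal T$. Assume that its monodromy $\tau$ satisfies $(\tau^m-1)^{r+1}=0$, with $m,r\geq1$. If $r\geq 2$, assume also that $\mathcal T$ contains the images of the mixed Tate motives over $\Q(\mu_m)$. Then $j_!L[1]\in\mathcal B$.
\end{lemma}

\begin{proof} Write $(\un\oplus E_m)*E_\gamma^{*r}=j_!L'[1]$. This is an object of $\mathcal B$. We first show that $L'_1\in\mathcal T$. Consider the hypersurfaces
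$$y_1+\dots+y_r=1\ \text{ in }\A^r,\qquad x^m+y_1+\dots+y_r=1\ \text{ in }\A^{r+1}.$$
By homogeneity, $L'_1$ is a sum of cohomology motives of these two varieties, with coefficients in $\bigotimes y_i^*j_!\mathcal K$. The corresponding complexes come from $DM_c(\Q(\mu_m))$. They are successive extensions of the twists by $\Q,\dots,\Q(-r)$ of the cohomology relative to the divisor $y_1\cdots y_r=0$. Now both hypersurfaces, and all their intersections with sets of hyperplanes $y_i=0$, are affine spaces or finite sets of rational points. So our complexes lie in the triangulated category generated by $\Q,\dots,\Q(-r)$. If $r=1$, we get $L'_1\in\mathcal T$ by Lemma \ref{d1}. If $r\geq2$, we get it by assumption.

The motive $h=H^0(\Gm,L'^\vee\otimes L)$ embeds in $L_1'^\vee\otimes L_1$, so it also belongs to $\mathcal T$. The monodromy of $L'$ is the tensor product of $\Q[\tau]/(\tau^m-1)$ with $r$ unipotent Jordan blocks of size $2$. It therefore has $\Q[\tau]/(\tau^m-1)^{r+1}$ as a direct summand, and $R_BL$ is a quotient of a sum of copies of $R_BL'$. This means that the evaluation $h\otimes L'\to L$ is surjective. Hence $j_!L[1]$ is a quotient of $h\otimes j_!L'[1]\in\mathcal B$.
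\end{proof}

\subsection{} Let $\mathcal A$ be the full subcategory of $EM(k)$ formed by the $P$ such that $\Phi_sP\in\mathcal B$ for all $s$.

\begin{prop}\label{main} $\mathcal A$ is a tannakian subcategory, whose classical objects belong to $\mathcal T$. If $R_H$ is full on $\mathcal T$, then $G_{mot}(P)=MT(P)$ for all $P\in\mathcal A$.
\end{prop}

\begin{proof} By Lemma \ref{Phi} and Proposition \ref{TS}, $\mathcal A$ contains $\un$ and is stable under sums, subquotients and convolution. Let $\Delta\in\mathcal A$ have rank one. By \eqref{rank}, it has vanishing cycles at exactly one point $b$. Applying Proposition \ref{TS} to $\Delta*\Delta^\vee=\un$, we see that $\Delta^\vee$ has vanishing cycles only at $-b$, and that $\Phi_{-b}\Delta^\vee$ is the inverse of $\Phi_b\Delta$. So $\Delta^\vee\in\mathcal A$. For $P$ of rank $d$, one has $P^\vee\cong\bigwedge^{d-1}P*(\bigwedge^dP)^\vee$. Hence $\mathcal A$ is stable under duals.

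If $M\in\mathcal A$ is classical, then $M=\Phi_0M\in\mathcal B$, so $M\in\mathcal T$ by Lemma \ref{class}. The last assertion now follows from Proposition \ref{fixed} by tannakian duality.
\end{proof}

Take $\mathcal T=MM(k)_1^\otimes$, on which $R_H$ is full by Andr\'e's theorem. If $P$ satisfies the assumptions of Theorem \ref{crit}, then $P\in\mathcal A$ by Lemma \ref{Phi} and Lemma \ref{gen} with $r=1$. This proves Theorem \ref{crit}. \qed

\smallskip These assumptions are stable under direct sums. To obtain Theorem \ref{th}, it remains to check them for the two kinds of generators.

\section{}

\subsection{} When $f$ has fibers of dimension $\leq1$, its nearby cycles are $1$-motives up to duality. This fails for the vanishing cycles, whose weights may range from $0$ to $4$. We show that they split into two parts, one at finite distance and one at infinity.

\begin{prop}\label{curves} If all fibers of $f$ have dimension $\leq1$, then $H^n(X,Y,f)$ satisfies the assumptions of Theorem \ref{crit}.
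\end{prop}

We may take $s=0$. Put $K=e_!\Q$ as in \ref{em}, so that the motive to be studied is $H^{n-1}(\phi_zf_*K)$. The formulas of \ref{psi} also make sense for Voevodsky motives, compatibly with the functor to Nori motives. In that setting, $\RG(\Gm,\Log)=\Q$ and $\psi^u_z\Q=\Q$ \cite[3.6]{Ay}.

\begin{lemma}\label{near} The Voevodsky motives $\RG(X_0,\psi^u_fK)$ and $\psi^u_zf_*K$ belong to $\mathcal D_1$.
\end{lemma}

\begin{proof} By resolution of singularities and induction on the dimension, $K$ lies in the triangulated category generated by objects $p_*\Q$, where $p:X'\to X$ is proper, $X'$ is smooth and connected, and one of the following holds:

-- $fp$ is constant;

-- $fp$ is dominant, $\dim X'\leq2$, and the fiber over $0$ has normal crossings.

\noindent In the first case the nearby cycles vanish. Since $\psi^u$ commutes with $p_*$, we may assume that $K=\Q$ and that $X=X'$ is as in the second case.

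Locally for the \'etale topology, $f$ is $x^a$ or $x^ay^b$. As $[a]^*\Log\cong\Log$, the morphism $\Q\to\psi^u_f\Q$ is invertible outside the crossing points. At such a point, the stalk of $\psi_f^u\Q$ is $\RG(\Gm^2,(x^ay^b)^*\Log)$. Indeed, the stalk at the origin of a direct image by $\Gm^2\to\A^2$ agrees with global cohomology for constant coefficients, hence for unipotent ones. After a change of coordinates on the torus, $x^ay^b$ is a power of the first coordinate, and this stalk is $\RG(\Gm,\Q)$. So $\RG(X_0,\psi^u_f\Q)\in\mathcal D_1$. If $\dim X=1$, it is a sum of copies of $\Q$.

The second motive depends only on the restriction of $f$ over a punctured neighborhood of $0$. Choose a smooth compactification $\bar f:\bar X\to\A^1$ of this restriction, whose fiber over $0$ has normal crossings. Let $g:C\to\A^1$ be the normalization of the horizontal part of the boundary; it is a finite morphism, and $C$ is empty if $\dim X=1$. Over a smaller punctured neighborhood, we have the Gysin triangle
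$$g_*\Q(-1)[-2]\to\bar f_*\Q\to f_*\Q .$$
We conclude by applying the first part to the proper morphisms $\bar f$ and $g$.
\end{proof}

\subsection{} We now prove Proposition \ref{curves}. The decomposition of $\mathcal L$ gives $\psi=\psi^u\oplus\psi'$ and $\phi=\phi^u\oplus\psi'$. By \eqref{log}, the logarithm of the monodromy on unipotent nearby or vanishing cycles is the realization of a natural morphism of motives $\nu:\psi^u\to\psi^u(-1)$ or $\nu:\phi^u\to\phi^u(-1)$.

For $m$ sufficiently divisible, $\psi_zf_*K$ is the motive of unipotent nearby cycles of the base change of $(X,Y,f)$ by $z\mapsto z^m$. By Lemmas \ref{near} and \ref{d1}, its cohomology lies in $MM(k)_1^\otimes$ and has weights in $[0,2]$. This forces $\nu^2=0$ on it, and settles the summand $\psi'$.

For the unipotent part, choose an open immersion $u:X\to\bar X$ such that $f$ extends to a proper morphism $\bar f$. Put $\bar K=u_*K$ and $Z=\bar X_0\setminus X_0$. Since $\phi^u_zf_*K=\RG(\bar X_0,\phi^u\bar K)$, we have a triangle
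$$\RG_Z(\bar X_0,\phi^u\bar K)\to\phi^u_zf_*K\to A,\qquad A=\RG(X_0,\phi^uK).$$
Here $A$ is the cone of $\RG(X_0,i^*K)\to\RG(X_0,\psi^uK)$, so it comes from $\mathcal D_1$. The same is true of
$$B=\RG_Z(\bar X_0,\psi^u\bar K)={\rm cone}\bigl(\psi^u_zf_*K\to\RG(X_0,\psi^uK)\bigr)[-1].$$
The triangle $i^*v_*v^*\to\psi^u\to\psi^u(-1)$ given by \eqref{log} and the triangle $i^!\to i^*\to i^*v_*v^*$ yield a triangle
$$i^!\bar K[1]\to\phi^u\bar K\to\psi^u\bar K(-1).$$
Its first term has no cohomology with supports in $Z$, because $\bar K=u_*K$ and $Z$ does not meet $X$. Hence $\RG_Z(\bar X_0,\phi^u\bar K)\cong B(-1)$.

For $V=H^{n-1}(\phi^u_zf_*K)$, we thus obtain an exact sequence
$$0\to V'\to V\to V''\to0$$
compatible with $\nu$, where $V'$ is a quotient of $H^{n-1}(B)(-1)$ and $V''$ is a subobject of $H^{n-1}(A)$. By Lemma \ref{d1}, both belong to $MM(k)_1^\otimes$. The weights of $V'$ lie in $[2,4]$, and those of $V''$ in $[0,2]$. An extension of a pure motive of weight $w$ by a pure motive of weight $w'\geq w$ splits: use the weight filtration if $w'>w$, and semisimplicity if $w'=w$. So $V\cong V'\oplus V''$ belongs to $MM(k)_1^\otimes$.

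Finally, $\nu^2$ sends $V'$ to $V'(-2)$, whose weights are $\geq6$. It sends $V''$ to $V(-2)$, whose weights are $\geq4$. Hence $\nu^2=0$. \qed

\section{}

\subsection{}\label{tame} Let $X$ be smooth and connected, of dimension $n\geq1$. A function $f$ on $X$ is {\it tame} if there are an open immersion $u:X\to\bar X$ and a proper extension $\bar f:\bar X\to\A^1$ such that, for every $s$, the complex $\phi_{\bar f-s}(u_*\Q)$ vanishes along $\bar X\setminus X$ (cf. \cite{Sa}). Proper functions are tame.

Let $f$ be a tame Morse function. Then $\phi_{z-s}f_*\Q$ is the sum of the stalks of $\phi_{f-s}\Q$ at the critical points above $s$. Near each of them, $f-s=x_1^2+\dots+x_n^2$ in suitable \'etale coordinates. So all these stalks are isomorphic to $W[1-n]$, where $W$ is a motive of rank one which depends only on $n$. The monodromy is $(-1)^n$.

To compute $W$, we use the family of quadrics $x_1^2+\dots+x_n^2=zx_0^2$ in $\PP^n\times\A^1$. It is proper over $\A^1$, its total space is smooth, and it has a single critical point. It becomes constant over the double cover of $\Gm$. Hence $W$ is a subquotient of the cohomology of a smooth quadric or of a quadric cone, and it is a Tate motive.

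The assumptions of Theorem \ref{crit} are therefore satisfied. With Proposition \ref{curves}, this completes the proof of Theorem \ref{th}. \qed

\subsection{} {\it Proof of Corollary \ref{morse}.} By duality, $u_!\Q$ has no vanishing cycles along $\bar X\setminus X$ either. So the cone of $f_!\Q\to f_*\Q$ has no vanishing cycles, and it is constant. It follows that $P=\Pi S$, where $S$ is the image of ${}^pH^nf_!\Q\to{}^pH^nf_*\Q$, which is pure of weight $n$. Hence $P$ and $R_BP$ are semisimple, and the groups $G_{mot}(P)$ and $\Gm\cdot G_{top}(P)$ are reductive. It suffices to show that they have the same invariants in $(P^{*b})^\vee*P^{*a}$ for all $a,b\geq0$.

Since $*_!$ and $*$ agree after applying $\Pi$, the same argument shows that $P^{*a}$ is the image by $\Pi$ of a pure object of weight $na$. So if $a\neq b$, neither group has a nonzero invariant.

If $a=b$, we must show that the motive $h=h(P^{*a},P^{*a})$ of \ref{hom} is a sum of copies of $\Q$. Write $\Phi_sP=j_!L[1]$. By \ref{tame}, $L\otimes L_2^{\otimes n}$ has trivial monodromy, so it is constant, with fiber a sum of copies of $W$. Thus $\Phi_sP$ is a sum of copies of $\Lambda=W\otimes j_!L_2^{\otimes n}[1]$. By Proposition \ref{TS}, $V=\bigoplus_sV_s(P^{*a})$ is then a sum of copies of one motive of rank one, the fiber of $\Lambda^{*a}$. Therefore $V^\vee\otimes V$ is a sum of copies of $\Q$. Taking vanishing cycles in $h\otimes P^{*a}\to P^{*a}$, we get a morphism $h\to V^\vee\otimes V$. It is injective, because on perverse sheaves without global cohomology, $\bigoplus_sV_s$ is exact and preserves ranks, hence is faithful. \qed

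\subsection{} {\it Proof of Corollary \ref{open}.} Embed $X$ in $\A^{N+1}$ by the graph of $f$. Up to a scalar, $f+\ell$ becomes a general linear form $\lambda$. Its critical points on $X$ are nondegenerate by generic smoothness. Let $X'$ be the closure of $X$ in $\PP^{N+1}$, and $z_0=0$ the hyperplane at infinity. Choose a Whitney stratification of $X'$ in which $X$ is a stratum. By Bertini's theorem, for $\lambda$ in a dense open set, the axis $\lambda=z_0=0$ is transverse, inside $z_0=0$, to the strata at infinity. Put
$$\bar X=\{(x,t)\in X'\times\A^1:\ \lambda(x)=tz_0(x)\}.$$
Then $\bar X\to\A^1$ is a proper extension of $\lambda$, and it is a stratified submersion along $\bar X\setminus X$. So $\lambda$ is tame. \qed

\section{}

\subsection{} For larger Jordan blocks, the proof of Lemma \ref{gen} brings in cyclotomic mixed Tate motives. This reflects the Taylor expansion of $\log\Gamma$ at a rational point: the linear term involves only Euler's constant and logarithms, while the higher terms are Hurwitz zeta values. The method still applies, given a property of these numbers.

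\begin{prop}\label{big} Let $F=\Q(\mu_m)\subset\C$. Assume that the regulator $K_{2r-1}(F)\otimes\Q\to\C/\Q(r)$ is injective for all $r\geq2$. Let $P$ be an exponential motive such that, for every $s$, $V_s(P)$ belongs to $MM(k)_1^\otimes$ and the $m$-th power of its monodromy is unipotent. Then $G_{mot}(P)=MT(P)$.
\end{prop}

\begin{proof} Let $\mathcal T$ be generated by $MM(k)_1^\otimes$ and the images of the mixed Tate motives over $F$ \cite{DG}. By Lemma \ref{gen} and Proposition \ref{main}, it suffices to show that $R_H$ is full on $\mathcal T$. Let $M$ be a $1$-motive, and $N$ a mixed Tate motive over $F$ which contains $\Q(1)$. Put $G=G_{mot}(M\oplus N)$ and $H=MT(M\oplus N)$. We show that $H=G$.

The Hodge realization is injective on the groups ${\rm Ext}^1(\Q,\Q(r))$ of mixed Tate motives over $F$; this is clear for $r=1$ and assumed for $r\geq2$. So $MT(N)$ maps onto the quotient of the Deligne-Goncharov group of $N$ by the derived group of its unipotent radical. Hence $MT(N)$ is the whole Deligne-Goncharov group, and so is the intermediate group $G_{mot}(N)$. In particular, $H\to G_{mot}(N)$ is surjective, and $G_{mot}(N)/W_{-3}$ is the group of a sum of Kummer motives.

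Morphisms between the Lie algebras of these groups are strict for the weights, and $W_{-3}G_{mot}(M)=1$. It follows that
$$W_{-3}H=W_{-3}G=\{1\}\times W_{-3}G_{mot}(N).$$
The quotient $G/W_{-3}G$ is thus the motivic Galois group of a $1$-motive. By Andr\'e's theorem, $H$ maps onto it.
\end{proof}

When $m$ divides $4$ or $6$, the field $F$ has only one archimedean place, and the assumption on regulators holds by Borel's theorem. For general $m$, Beilinson's description of $K_{2r-1}(F)\otimes\Q$ by polylogarithms shows that it follows from the linear independence over $\bar\Q$ of the values $L(r,\chi)$, with $\chi$ primitive and $\chi(-1)=(-1)^{r-1}$. This is contained in a theorem announced by OpenAI in December 2026, as stated in \cite[Input 4.4]{X}. We have not used that theorem. Granting it, the condition on Jordan blocks can be dropped from Theorem \ref{crit}.

\smallskip Our argument says nothing about the Hodge tensors which exist on a single stalk of an object of $EM(k)_1^\otimes$. In view of the remark following Corollary \ref{open}, the classical conjecture is a question about these tensors. Can vanishing cycles be made to detect any of them?

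\end{sloppypar}

\end{document}
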